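\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of a minimum degree condition for\\ removable matchings in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Halin, a $k$-connected graph of minimum degree at least $k+1$ stays $k$-connected after the deletion of a suitable edge. Chu, Kim, and Park extended this to the deletion of a matching of size $m$, under a degree condition that takes different forms for $k\ge m$ and $k<m$. We give a short, self-contained proof of their theorem with no distinction between the two ranges. The proof needs only the weaker hypothesis
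\[
\delta(G)\ \ge\ \max\Bigl\{k+1,\ m+\frac k2\Bigr\}
\]
on a $k$-connected graph $G$ with at least $2m$ vertices. Its one new ingredient is a count of the neighbors of the two ends of a path in an induced forest.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout, and $k$ and $m$ are positive integers. We write $N_G(v)$ for the neighborhood of a vertex $v$ in $G$, $d_G(v)$ for its degree, and $\delta(G)$ for the minimum degree. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. An edge or a matching of a $k$-connected graph is \emph{$k$-removable} if deleting its edges, while keeping all vertices, leaves a $k$-connected graph. An \emph{$m$-matching} is a matching with $m$ edges, and $V(M)$ is the set of vertices covered by a matching $M$.

The subject starts with the following result from 1969.

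\begin{theorem}[Halin~\cite{halin}]\label{thm:halin}
If $G$ is $k$-connected and $\delta(G)\ge k+1$, then some edge of $G$ is $k$-removable.
\end{theorem}

Li, Zhou, Fujita, and Mao~\cite{lzfm} asked how many disjoint edges can be removed at once. They conjectured that the hypothesis of Theorem~\ref{thm:halin} already gives a $k$-removable matching of size $\lceil(\delta(G)+1)/2\rceil$, with complete graphs of odd order as exceptions (cycles must also be excepted). The case $\delta(G)\ge 2k+1$ follows from the next theorem, whose proof is the subject of this note.

\begin{theorem}[Chu, Kim, and Park~\cite{ckp}]\label{thm:ckp}
Let $G$ be a $k$-connected graph with $|V(G)|\ge 2m$ and
\[
\delta(G)\ \ge\
\begin{cases}
\max\{k+\lceil m/2\rceil,\ 2m\} & \text{if } k\ge m,\\
k+m & \text{if } k<m.
\end{cases}
\]
Then $G$ has a $k$-removable $m$-matching.
\end{theorem}

The proof in~\cite{ckp} analyzes a minimal separation subject to a side condition. This produces a removable edge outside a prescribed vertex set, under a degree threshold with three ranges. A second connectivity argument is then needed to exchange an edge of the matching. Chu later settled the conjecture in full.

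\begin{theorem}[Chu~\cite{chu}]\label{thm:chu}
Let $G$ be a $k$-connected graph with $\delta(G)\ge\max\{k+1,2m-2\}$. Then $G$ has a $k$-removable $m$-matching, except when $G\cong K_{2m-1}$, or when $(k,m)=(1,2)$ and $G$ is a cycle.
\end{theorem}

Liu and Ning~\cite{ln} proved a theorem on removable forests, which for $m$-matchings requires $\delta(G)\ge\max\{k+m,2m-1\}$. Neither of these two results covers the range $k+m\le\delta(G)<2m-2$ of Theorem~\ref{thm:ckp}. Clay and Jord\'an~\cite{cj} proved the analogue of the bound $k+m$ for edge-connectivity, following the outline of~\cite{ckp}.

We obtain all of Theorem~\ref{thm:ckp} from one stronger statement.

\begin{theorem}\label{thm:main}
Let $G$ be a $k$-connected graph with $|V(G)|\ge 2m$ and
\[
\delta(G)\ \ge\ \max\Bigl\{k+1,\ m+\frac k2\Bigr\}.
\]
Then $G$ has a $k$-removable $m$-matching.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ckp} from Theorem~\ref{thm:main}]
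Both bounds in Theorem~\ref{thm:ckp} are at least $k+1$. Both are also at least $m+k/2$: this is clear for $k+m$, and $k+m/2\ge m+k/2$ when $k\ge m$.
\end{proof}

Several parts of the argument come from earlier work. From~\cite{ckp} we take the notion of a witness, the choice of a largest removable matching, and the exchange along an alternating path of length three. The vertices missed by such a matching induce a forest, by a classical theorem of Mader~\cite{mader}. Clay and Jord\'an~\cite{cj} and Chu~\cite{chu} used Mader's theorem in this way. The closest argument to ours is in~\cite[Section~2]{chu}, where a leaf is examined on each side of a witness. What is new is Lemma~\ref{lem:forest}, which bounds the \emph{sum} of the degrees of the two ends of a single path. Applied once, it replaces the analysis of minimal separations in~\cite{ckp}. Applied again, it justifies the exchange.

Section~\ref{sec:witness} defines witnesses and proves Mader's theorem, so that no outside result is needed. Section~\ref{sec:forest} contains the new lemma, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Consequences are discussed in Section~\ref{sec:remarks}.

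\section{Witnesses and Mader's theorem}\label{sec:witness}

Let $xy$ be an edge of a $k$-connected graph $H$. A \emph{witness} for $xy$ is a partition $(A,S,B)$ of $V(H)$ such that $|S|\le k-1$ and $xy$ is the only edge between $A$ and $B$. The set $S$ may be empty.

If $xy$ is not $k$-removable, then it has a witness. Indeed, $H-xy-S$ is disconnected for some set $S$ of at most $k-1$ vertices, while $H-S$ is connected. So $xy$ is a cut edge of $H-S$, and we let $A$ and $B$ be its two sides.

The proof of the next theorem is the standard one (see also~\cite[Chapter~I]{bollobas}).

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
Let $C$ be a cycle in a $k$-connected graph $H$. If every vertex of $C$ has degree at least $k+1$ in $H$, then some edge of $C$ is $k$-removable in $H$.
\end{theorem}

\begin{proof}
Suppose not. Orient $C$ cyclically, and fix for each of its edges a witness with the tail in the first part and the head in the last. Let $xu$ be an edge whose witness $(A,S,B)$ has the smallest last part, and let $uy$ be the next edge, with witness $(A',S',B')$. Thus $x\in A$, $u\in B\cap A'$, and $y\in B'$. Since each witness has only one crossing edge, $x\notin B'$ and $y\notin A$. Put
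\[
X=B\cap A',\quad P=(S\cup S')\setminus(A\cup B'),\qquad
Y=A\cap B',\quad Q=(S\cup S')\setminus(B\cup A'),
\]
as in Figure~\ref{fig:cross}. Then $|P|+|Q|=|S|+|S'|\le 2k-2$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$A$} & \multicolumn{1}{c}{$S$} & \multicolumn{1}{c}{$B$}\\
\cline{2-4}
$A'$ & & $P$ & $X$\\
\cline{2-4}
$S'$ & $Q$ & $P,Q$ & $P$\\
\cline{2-4}
$B'$ & $Y$ & $Q$ & \\
\cline{2-4}
\end{tabular}
\caption{The cells that make up $X$, $Y$, $P$, and $Q$.}
\label{fig:cross}
\end{figure}

Apart from $ux$ and $uy$, every edge leaving $X$ ends in $P$. If $X=\{u\}$, then $|P|\ge d_H(u)-2$. Otherwise $P\cup\{u\}$ separates $X\setminus\{u\}$ from $x$. In both cases $|P|\ge k-1$, and hence $|Q|\le k-1$.

Since $x,y\notin Y$, every edge leaving $Y$ ends in $Q$. As $Q$ is too small to separate $Y$ from $u$, the set $Y$ is empty. Therefore $B'$, $X$, and $P$ are disjoint subsets of $B\cup S$. Since $|P|\ge|S|$ and $u\in X$, this gives $|B'|<|B|$, contrary to the choice of $xu$.
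\end{proof}

\section{$k$-removable edges in an induced forest}\label{sec:forest}

\begin{lemma}\label{lem:forest}
Let $H$ be a $k$-connected graph, and let $W\subseteq V(H)$ be such that $F=H-W$ is a forest. If
\[
d_H(a)+d_H(b)\ \ge\ |W|+k+2
\]
for all distinct $a,b\in V(F)$, then every edge of $F$ is $k$-removable in $H$.
\end{lemma}

\begin{proof}
Suppose that an edge $e$ of $F$ has a witness $(A,S,B)$ in $H$. Extend $e$ to a maximal path $R$ in the forest $F-S$. Since $e$ is the only edge between $A$ and $B$, the path has one end $a\in A$ and one end $b\in B$. By maximality, $a$ and $b$ are leaves of $F-S$, so each has exactly one neighbor outside $W\cup S$.

Let $z\in W\cup S$ be a common neighbor of $a$ and $b$. Then $z\in S$, since otherwise $za$ or $zb$ would be a second edge between $A$ and $B$. Also $z\in W$, since otherwise $z$ and $R$ would form a cycle in $F$. Hence
\[
d_H(a)+d_H(b)\ \le\ 2+|W\cup S|+|W\cap S|\ =\ 2+|W|+|S|\ \le\ |W|+k+1,
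\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\delta(G)$, and let $s$ be the largest size of a $k$-removable matching of $G$, the empty matching being allowed. Subsets of $k$-removable matchings are $k$-removable, so it is enough to show that $s\ge m$. Suppose that $s\le m-1$. Then
\begin{equation}\label{eq:degree}
2\delta\ \ge\ 2m+k\ \ge\ 2s+k+2.
\end{equation}

\begin{claim}\label{clm:independent}
If $M$ is any $k$-removable $s$-matching, then $G-V(M)$ has no edges.
\end{claim}

\begin{proof}
Let $H=G-M$ and $F=H-V(M)=G-V(M)$. No edge of $F$ is $k$-removable in $H$, since such an edge could be added to $M$. Every vertex of $F$ has degree at least $\delta\ge k+1$ in $H$, so $F$ is a forest by Theorem~\ref{thm:mader}. By~\eqref{eq:degree} and Lemma~\ref{lem:forest} with $W=V(M)$, every edge of $F$ is $k$-removable in $H$. So $F$ has no edges.
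\end{proof}

Fix a $k$-removable $s$-matching $M$, and let $H=G-M$. Since $|V(G)|\ge 2m\ge 2s+2$, there are distinct vertices $u,v\notin V(M)$. By Claim~\ref{clm:independent}, all their neighbors lie in $V(M)$. The set $N_G(v)$ and the set of $M$-partners of the vertices in $N_G(u)$ each contain at least $\delta>s$ of the $2s$ vertices of $V(M)$, so they meet. Thus there is an edge $xy\in M$ with $ux,vy\in E(G)$.

Let $W=V(M)\setminus\{x\}$. By Claim~\ref{clm:independent}, every edge of $H-W$ contains $x$, so $H-W$ is a forest. Its vertices have degree at least $\delta$ in $H$, except that $x$ may have degree $\delta-1$. By~\eqref{eq:degree},
\[
2\delta-1\ \ge\ (2s-1)+k+2\ =\ |W|+k+2,
\]
so Lemma~\ref{lem:forest} shows that $H-ux$ is $k$-connected.

Now $M'=(M\setminus\{xy\})\cup\{ux\}$ is an $s$-matching, and it is $k$-removable because $G-M'$ is $H-ux$ with the edge $xy$ added. But $vy$ is an edge of $G-V(M')$, contradicting Claim~\ref{clm:independent}.
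\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For integers $\delta>k$, consider the $k$-connected graphs with at least $2\delta$ vertices and minimum degree at least $\delta$. Following~\cite{lzfm}, let $f(k,\delta)$ be the largest size of a $k$-removable matching that can be guaranteed in all of them. It is known that $f(k,\delta)\le\delta$~\cite{lzfm}.

\begin{corollary}\label{cor:f}
If $\delta>k\ge1$, then $f(k,\delta)\ge\delta-\lceil k/2\rceil$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=\delta-\lceil k/2\rceil$.
\end{proof}

Table~\ref{tab:f} compares this with the earlier general bounds. Corollary~\ref{cor:f} is strictly better than all of them when $k\ge2$ and $\delta\ge k+4$. For $k\le 2$ sharper results are available: $f(1,\delta)=\delta$ for $\delta\ge3$~\cite{lzfm}, and $f(2,\delta)=\delta$ for $\delta\ge5$~\cite{hk}.

\begin{table}[ht]
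\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
\hline
range & lower bound on $f(k,\delta)$ & source\\
\hline
$k<\delta\le 2k$ & $\min\{\lfloor\delta/2\rfloor,\ 2(\delta-k)\}$ & \cite{ckp}\\
$\delta\ge 2k+1$ & $\delta-k$ & \cite{ckp}\\
$\delta>k$, $(k,\delta)\ne(1,2)$ & $\lceil(\delta+1)/2\rceil$ & \cite{chu}\\
$\delta>k$ & $\delta-\lceil k/2\rceil$ & Corollary~\ref{cor:f}\\
\hline
\end{tabular}
\caption{Lower bounds valid for general $k$.}
\label{tab:f}
\end{table}

For $\delta>k$, the inequality $\delta-\lceil k/2\rceil\ge\lceil(\delta+1)/2\rceil$ fails only when $k$ is odd and $\delta=k+1$. Outside that case, Theorem~\ref{thm:main} therefore also reproves Theorem~\ref{thm:chu}; the remaining case is not covered by our argument. Cycles, with $(k,m)=(1,2)$, show that $m+k/2$ cannot be lowered to $m+(k-1)/2$ for all $k$ and $m$. We do not claim that the bound is sharp otherwise. Indeed, it is conjectured in~\cite{lzfm} that a $k$-connected graph $G$ with $\delta(G)\ge k+2$ has a $k$-removable matching of size $\min\{\delta(G),\lfloor|V(G)|/2\rfloor\}$. Theorem~\ref{thm:main} comes within $\lceil k/2\rceil$ of this size.

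\begin{thebibliography}{9}

\bibitem{bollobas}
B.~Bollob\'as, \emph{Extremal Graph Theory}, Academic Press, London, 1978.

\bibitem{chu}
H.~Chu, A sharp extension of Halin's removable-edge theorem to matchings, arXiv:2608.09394 (2026).

\bibitem{ckp}
H.~Chu, R.~Kim, and B.~Park, Minimum degree conditions for removable matchings in $k$-connected graphs, arXiv:2607.17533 (2026).

\bibitem{cj}
A.~D.~W.~Clay and T.~Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643 (2026).

\bibitem{halin}
R.~Halin, A theorem on $n$-connected graphs, \emph{J. Combin. Theory} 7 (1969), 150--154.

\bibitem{hk}
J.~Hwang and R.~Kim, Removable matchings in $2$-connected graphs, arXiv:2609.06918 (2026).

\bibitem{lzfm}
H.~Li, M.~Zhou, S.~Fujita, and Y.~Mao, From Halin's edge removability to matching removability in $k$-connected graphs, arXiv:2605.24035 (2026).

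\bibitem{ln}
X.~Liu and B.~Ning, Removable forests in $k$-connected and $k$-edge-connected graphs, arXiv:2611.23647 (2026).

\bibitem{mader}
W.~Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math. (Basel)} 23 (1972), 219--224.

\end{thebibliography}

\end{document}
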